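\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}

\title{A short proof of Diwan's theorem\\ on chords of 2-factors in planar cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diwan proved that every edge of a 2-edge-connected planar cubic graph lies in a 2-edge-cut or is a chord of a cycle of some 2-factor. We give a short proof by a single induction on the graph itself. The main step deletes alternate edges of a facial cycle and takes the symmetric difference of that cycle with the subgraph given by induction. The proof uses no colourings and no matching theory, not even Petersen's theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and loopless. Parallel edges are allowed, and two parallel edges form a cycle. A \emph{chord} of a cycle is an edge that is not in the cycle but has both ends on it. We give a new proof of the following theorem.

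\begin{theorem}[Diwan \cite{Diwan21}]\label{chord}
Every edge of a 2-edge-connected planar cubic graph is contained in a 2-edge-cut or is a chord of some cycle that is contained in a 2-factor of the graph.
\end{theorem}

\paragraph{Previous work.}
Petersen \cite{Petersen} proved that every 2-edge-connected cubic graph has a 2-factor, and Sch\"onberger \cite{Schoenberger} that the 2-factor can be chosen to avoid any given edge. H\"aggkvist proved the analogue of Theorem~\ref{chord} for bipartite cubic graphs (see \cite{Diwan21}). The statement fails for the Petersen graph. Diwan used Theorem~\ref{chord} to strengthen his earlier result \cite{Diwan02} that every 2-edge-connected planar cubic graph on at least six vertices has a disconnected 2-factor.

The only previous proof of Theorem~\ref{chord} that we know is the original one. It translates the problem into one about 3-colourings of the dual triangulation. The colouring statement is then proved simultaneously with a second statement, which sorts near-triangulations of a quadrilateral into three types. The induction treats about ten configurations and relies on the strengthened form of Petersen's theorem.

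\paragraph{What is new.}
Our contribution is the proof. It rests on choosing the following statement for the induction.

\begin{theorem}\label{main}
Let $G$ be a 2-edge-connected plane graph of maximum degree at most $3$. Let $s$ and $t$ be vertices on a common face, let $e$ be an edge at $s$, and let $f$ be an edge at $t$. Then $G$ contains a union of vertex-disjoint cycles that covers every vertex of degree $3$ and has $e$ and $f$ on the same cycle.
\end{theorem}

We allow $s=t$ and $e=f$. We call such a union of cycles a \emph{solution for $(G,e,f)$}. If $G$ is cubic, a solution is a 2-factor.

The point is that $e$ and $f$ need only touch the common face and need not lie on it. With this freedom, one gluing argument removes all nontrivial cuts of size at most $3$. Only two cases remain, and each is settled by deleting edges of one face. Section~\ref{compare} says which ideas come from \cite{Diwan21} and which parts of that proof disappear.

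\begin{proof}[Proof of Theorem~\ref{chord} from Theorem~\ref{main}]
Let $G$ be a 2-edge-connected plane cubic graph, and let $st$ be an edge in no 2-edge-cut. Then $G-st$ is 2-edge-connected and has $s$ and $t$ on a common face. Apply Theorem~\ref{main} to $G-st$, with any edge $e$ at $s$ and any edge $f$ at $t$. One cycle of the solution passes through $s$ and $t$. All other vertices have degree $3$ and so are covered. Thus the solution is a 2-factor of $G$, and $st$ is a chord of one of its cycles.
\end{proof}

\section{Proof of Theorem~\ref{main}}

A \emph{cut} is the set of edges between the two sides of a partition of the vertices into two nonempty sets. It is \emph{trivial} if one side is a single vertex. We draw graphs on the sphere and use only textbook facts about them \cite[Chapter~4]{Diestel}. In particular, in a 2-edge-connected cubic plane graph every face is bounded by a cycle and, since the minimal cuts are the cycles of the dual,
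\begin{itemize}
\item[(a)] a minimal cut contains at most two edges of any facial cycle;
\item[(b)] two edges that lie on the same two faces form a cut.
\end{itemize}

We use induction on the number of edges. The hypothesis on $s$ and $t$ says that $s=t$ or that an edge $st$ can be added without crossings. It therefore survives deleting and contracting edges, with $s$ and $t$ replaced by their images. We use this without further mention.

\subsection*{Step 1. We may assume that $G$ is cubic, with at least six vertices}

If $G$ is a cycle, it is its own solution. Otherwise, suppose that some vertex $z$ has degree $2$. Its two neighbours are distinct, since $G$ has no bridge. Contract one edge at $z$; if that edge is $e$ or $f$, let the other edge at $z$ take its role. The graph $G$ is a subdivision of the resulting graph, and a solution there gives a solution in $G$.

So let $G$ be cubic. If it has at most four vertices, it is a triple edge, $K_4$, or a 4-cycle with two opposite edges doubled. In these graphs any two edges lie on a Hamilton cycle, except for two parallel edges of the last graph. In that case the two 2-cycles form a solution.

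\subsection*{Step 2. We may assume that every cut of size at most $3$ is trivial}

Suppose that there is a nontrivial cut of size at most $3$. We may assume that its size is $3$. Indeed, if its size is $2$, take a side with at least three vertices and move an end of a cut edge from it to the other side. The new cut is nontrivial and has size $3$ or $1$, and size $1$ is impossible.

Let $X$ and $Y$ be the sides. Each induces a connected graph, because at least two cut edges leave each of its components. Form $G_X$ from $G$ by contracting $Y$ to a vertex $y$, and form $G_Y$ by contracting $X$ to a vertex $x$. Both are smaller 2-edge-connected cubic plane graphs. A 2-factor of either one omits exactly one of the three cut edges. If a 2-factor of $G_X$ and a 2-factor of $G_Y$ omit the same cut edge, they combine into a 2-factor of $G$: the cycles through $y$ and $x$ merge into one cycle, and the other cycles are unchanged.

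Suppose first that $s$ and $t$ are on the same side, say $X$. Take a solution for $(G_X,e,f)$, and let $g,h$ be the cut edges it uses. Both are incident with $x$ in $G_Y$, so there is a solution for $(G_Y,g,h)$. The two combine into a solution for $(G,e,f)$.

Now suppose that $s\in X$ and $t\in Y$. For each of the three cut edges $g$, take a solution for $(G_X,e,g)$. Since the solution for $g$ uses $g$, these three solutions do not all omit the same cut edge. So at least two of the three cut edges are omitted by some 2-factor of $G_X$ whose cycle through $y$ contains $e$. Likewise, at least two are omitted by some 2-factor of $G_Y$ whose cycle through $x$ contains $f$. Some cut edge is of both kinds, and the corresponding 2-factors combine into a solution for $(G,e,f)$.

\subsection*{Step 3. Deleting edges of a face}

Every cut of size at most $3$ now consists of the three edges at a vertex. By (b), two faces share at most one edge. Every cycle has length at least $4$, since the vertices of a shorter cycle would form one side of a nontrivial cut of size at most $3$. We also have the following.
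\begin{itemize}
\item[$(*)$] \emph{If $D$ is a set of edges of one facial cycle, then $G-D$ is connected, and each bridge of $G-D$ has an end of degree $1$ in $G-D$.}
\end{itemize}
Indeed, for any edge $g$, a minimal cut contained in $D\cup\{g\}$ has at most two edges in $D$, by (a). So it consists of $g\notin D$ and two edges of $D$, all at one vertex.

Let $B$ be a facial cycle through $s$ and $t$. Orient it, and write $v^+$ for the successor of a vertex $v$ on $B$. If $e=ss^+$, replace $s$ by the other end of $e$, and do the same for $f$ and $t$. We then have
\[
e\ne ss^+ \qquad\text{and}\qquad f\ne tt^+ .
\]
By the symmetry between $(s,e)$ and $(t,f)$, there are two cases.

\paragraph{Case 1: $t\in\{s^+,s^{++}\}$ and $s\in\{t^+,t^{++}\}$.}
Then $B$ is the 4-cycle $s\,s^+\,t\,t^+$. The graph $K=G-\{ss^+,tt^+\}$ contains $e$ and $f$, and is 2-edge-connected by $(*)$. A solution for $(K,e,f)$ passes through $s$ and $t$. These have degree $2$ in $K$, so it also passes through their neighbours $t^+$ and $s^+$. All other vertices have degree $3$ in $K$, so it is a solution for $(G,e,f)$.

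\paragraph{Case 2: $t\notin\{s^+,s^{++}\}$.}
Let $W=w_1w_2\dots w_k$ be the other facial cycle through the edge $s^+s^{++}$, with $w_1=s^+$ and $w_2=s^{++}$, and put $w_{k+1}=w_1$. In a cubic graph, two faces that meet at a vertex share an edge at that vertex. Hence $W$ meets $B$ only in $w_1$ and $w_2$. In particular $s$ and $t$ are not on $W$, so $e$ and $f$ are not edges of $W$. Neither of them is $sw_1=ss^+$, since $f=sw_1$ would force $t=s$ and $f=tt^+$. Let
\[
D=\{\,w_iw_{i+1} : 1\le i\le k,\ i\text{ odd}\,\},
\qquad
K=\begin{cases} G-D & \text{if $k$ is even,}\\ G-D-w_1 & \text{if $k$ is odd.}\end{cases}
\]
Each vertex of $W$ is incident with exactly one edge of $D$, except that $w_1$ is incident with two when $k$ is odd. So by $(*)$ the connected graph $G-D$ has no bridge when $k$ is even, and has only the pendant bridge $sw_1$ when $k$ is odd. Thus $K$ is 2-edge-connected, and it contains $e$ and $f$. Take a solution $F_0$ for $(K,e,f)$, and form the symmetric difference of edge sets
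\[
F=F_0\mathbin{\triangle}W .
\]

\emph{$F$ is a 2-factor of $G$.} All degrees in $F$ are even, so it suffices to show that none is $0$. The vertices of $W$ are covered by $D$, and $D\subseteq F$. A vertex not on $W$ has the same edges in $F$ as in $F_0$. It is covered by $F_0$, because it either has degree $3$ in $K$ or is the end $s$ of $e$.

\emph{The edges $e$ and $f$ lie on the same cycle of $F$.} Both belong to $F$, as they are in $F_0$ and not in $W$. So it suffices to find an $s$--$t$ path in $F$, and we may assume that $s\ne t$. Let $C$ be the cycle of $F_0$ through $s$ and $t$. Since $C$ avoids the edge $w_1w_2\in D$, the faces bounded by $B$ and $W$ lie on the same side of $C$. Draw an arc from $s$ to $t$ across the face bounded by $B$. It splits this side of $C$ into two regions, each bounded by the arc and one of the two $s$--$t$ paths of $C$. The face bounded by $W$ lies within one region, so the path bounding the other region has no edge in $W$. That path is contained in $F$.

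Hence $F$ is a solution for $(G,e,f)$, and the proof is complete. \qed

\section{Relation to the original proof}\label{compare}

Two ideas above come from \cite{Diwan21}. The deletions in Step~3 are primal counterparts of the last two reductions in Diwan's proof, the second of which identifies alternate neighbours of a vertex in the dual. The count ``two out of three'' in Step~2 corresponds to his Lemma~3 on near-triangulations. We use no result of that paper. The savings are as follows.

\begin{enumerate}
\item \emph{There is one inductive statement.} The two-out-of-three property follows at once from Theorem~\ref{main}. The auxiliary lemma, its three types and their replacement gadgets are not needed.

\item \emph{There is no preparation of the neighbourhood.} The original proof first shrinks a face at each end of the prescribed edge to a quadrilateral, by flips and contractions, and handles several exceptional adjacencies along the way. Step~3 applies directly, whatever the face lengths.

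\item \emph{There are no colourings.} The translation to the dual and the verification of colourings after each reduction are replaced by the formula $F=F_0\mathbin{\triangle}W$ and one Jordan curve argument.

\item \emph{Petersen's theorem is not assumed.} The planar case of the Petersen--Sch\"onberger theorem is the case $s=t$ of Theorem~\ref{main}, so the induction supplies it where Step~2 needs it.
\end{enumerate}

\end{document}
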